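# THE OPTIMAL RATE OF CONVERGENCE FOR CHANGE-POINT ESTIMATORS UNDER ARBITRARY DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Let $(X_i)_{i=1,\ldots,n}$ be a sequence with a change at time $[n\theta]$, with no condition on its marginal laws or its dependence. We prove that, in any fixed model, $1/n$ is the only rate at which a consistent estimator of $\theta$ can be optimal. Every strongly consistent estimator can be converted, without knowledge of the law, into one with this rate. We also locate the boundary of estimability. If $L_m$ is the likelihood ratio of change against no change in a window of radius $m$, the rate $1/n$ is attainable when $\sum_j2^j/L_{2^j}<\infty$, while consistency is impossible unless $L_m\ge m^{1-o(1)}$. For long-memory linear sequences the boundary is computed from the memory parameter and the Fisher information of the innovations.

**1. Introduction.** The rate $O_p(n^{-1})$ appears throughout change-point estimation, in models that have little else in common. It is usually proved one model at a time, from a maximal inequality suited to the dependence. This leaves two questions. Why is the rate always the same? For which sequences can it be attained? We address both for sequences with an arbitrary law.

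For independent data, Carlstein [3] constructed a strongly consistent nonparametric estimator, and Dümbgen [5] obtained the rate $1/n$. Sharp finite-sample results are given in [15, 19]. For a change in the mean, the rate was proved for linear processes by Bai [1] and under long-range dependence by Lavielle and Moulines [12]. Ben Hariz, Wylie and Zhang [2] proved it for nonparametric estimators and nonstationary sequences with polynomially decaying correlations. They emphasized the surprising fact that the decay exponent does not enter the rate.

Less is known beyond such conditions. For stationary ergodic segments, Ryabko and Ryabko [18] and Khaleghi and Ryabko [10] proved consistency without a rate. Hore and Ramdas [8] name localization under general temporal dependence as a direction for future research. To our knowledge, no earlier result describes the possible rates, or the limit of consistent estimation, without a structural assumption.

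We show that the rate $1/n$ follows from strong consistency alone, and that no slower rate of convergence can be optimal (Theorems 1 and 2). Dependence matters only in deciding which side of an information threshold the model lies on (Theorem 3). Theorem 4 computes this threshold for two independent copies of the same long-memory process, where the marginal law does not change at all.

Two of our ideas have precedents. Re-estimation near a preliminary estimate is a familiar device; see [11, 21], where it is analyzed for specific estimators and models. We add a median over all positions of the window, which removes the need for a model. Comparing a likelihood ratio with the number of possible positions is the principle behind the synchronization threshold for memoryless channels in [4].

**2. Main results.** Let $Y=(Y_i)_{i\in\mathbb Z}$ be any random sequence in a measurable space $E$, indexed so that the change lies between times $0$ and $1$. We observe

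$$X_i=Y_{i-\tau},\qquad 1\le i\le n,\qquad \tau=[n\theta],\quad 0<\theta<1.\tag{2.1}$$

A model is a class $\mathcal C$ of laws $\nu$ of $Y$ that does not depend on $n$. It may consist of one law. It may also consist of all laws that satisfy the correlation bound of [2] and whose two marginals are at least a fixed distance apart.

An estimator is a sequence of measurable maps $\tilde\tau_n:E^n\to\{0,\ldots,n\}$. It is *consistent* if $\tilde\tau_n-\tau=o_p(n)$. It *attains the rate* $r_n/n$, where $r_n\ge1$, if $\tilde\tau_n-\tau=O_p(r_n)$. These relations are required for every $\theta$, uniformly over $\mathcal C$. The estimator is *strongly consistent* for $\nu$ if, under (2.1), $\tilde\tau_n/n\to\theta$ almost surely for every $\theta$.

Given an estimator and a current guess $k$, define

$$T_m(k)=\operatorname{median}\{k-b+\tilde\tau_m(X_{k-b+1},\ldots,X_{k-b+m}):\ b\in\mathbb Z,\ m/4\le b\le3m/4\}.\tag{2.2}$$

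We use the lower median, pad the sample with a fixed element of $E$ if necessary, and project final estimates onto $\{0,\ldots,n\}$. With $Y^{m,a}=(Y_{1-a},\ldots,Y_{m-a})$, the average error probability of the estimator is

$$p_m(r)=\frac1m\sum_{a=0}^{m-1}\sup_{\nu\in\mathcal C}\mathbb P_\nu\bigl(|\tilde\tau_m(Y^{m,a})-a|>r\bigr).$$

THEOREM 1. *Let $\mathcal C$ be any model in which the rate $r_n/n$ is attainable, with $r_n=o(n)$.*

(a) *Along any sequence of sample sizes on which $r_n\to\infty$, some estimator has error $o_p(r_n)$.*

(b) *If $r_n=n^a$ with $a<1$, then the rate $n^{-1+\epsilon}$ is attainable for every $\epsilon>0$.*

Suppose that $r_n=o(n)$ is an optimal order of the error, meaning that it is attainable and cannot be improved along any subsequence. By (a), $r_n$ is bounded. In particular, neither $n^{-1/2}$ nor $n^{-1}\log n$ is the optimal rate in any model.

To reach $1/n$ itself, start from $k=\tilde\tau_n$. Apply $T_m$ successively for all powers of two with $16\le m\le\frac12\min(\tilde\tau_n,n-\tilde\tau_n)$, in decreasing order, and call the result $\hat\tau_n$. This construction does not involve the law of the data.

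THEOREM 2. (a) *For every $M\ge16$ and every $\nu\in\mathcal C$, with $\Delta=\min(\tau,n-\tau)$,*

$$\mathbb P(|\hat\tau_n-\tau|>2M)\le\mathbb P(|\tilde\tau_n-\tau|>\Delta/33)+5\sum_{M<2^j\le n}p_{2^j}(2^{j-4}).\tag{2.3}$$

(b) *If $\tilde\tau_n$ is strongly consistent for $\nu$, there is an almost surely finite random variable $M(Y)$ such that, for every $\theta$,*

$$\limsup_{n\to\infty}|\hat\tau_n-\tau|\le2M(Y)\qquad\text{almost surely}.$$

*In particular, $\hat\tau_n/n-\theta=O_p(n^{-1})$ under $\nu$.*

Thus, for any family of laws, a strongly consistent estimator exists if and only if an estimator with almost surely bounded error exists. In the nonparametric setting this has the following consequence.

COROLLARY 1. *Let $f_j:E^{s_j}\to[-1,1]$, $j\ge1$, be measurable. Suppose that, almost surely, the averages of $f_j(Y_{i+1},\ldots,Y_{i+s_j})$ over $0\le i<m$ and over $-m\le i<0$ converge for every $j$, and that the two limits differ for some $j$. Then an estimator that depends only on $(f_j)$ has almost surely bounded error.*

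For a change in the marginal law, the averages converge whenever the covariances at lag $m$ are bounded by $r(m)$ with $\sum r(m)/m<\infty$ [14]. They also converge for stationary segments, whatever the dependence between them. The bound on the error depends on the law, and is not claimed to be uniform.

REMARK 1. Theorem 1 concerns fixed models and rates in probability. It does not apply to changes that shrink with $n$, as in Theorems 1 and 2 of [2]. Inequality (2.3) holds for each $n$ separately and does apply to them.

We now ask when estimation is possible. Fix a law $\nu$ and write $(\sigma^ky)_i=y_{i+k}$. Let $\nu_{m,k}$ be the law of $(Y_{k-m+1},\ldots,Y_{k+m})$. This window straddles the change for $k=0$ and avoids it for $|k|\ge m$. Put

$$\mu_m=\sum_{|k|\ge m}w_{m,k}\,\nu_{m,k},\qquad w_{m,k}=\frac{m}{2|k|(|k|+1)},\qquad L_m=\frac{d\nu_{m,0}}{d\mu_m}\in[0,\infty].$$

The weights sum to one, and $L_m$ is a ratio of densities with respect to $\nu_{m,0}+\mu_m$. For stationary segments, $\mu_m$ is the average of the two laws without change. We evaluate $L_m$ at $(Y_{1-m},\ldots,Y_m)$.

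THEOREM 3. *Let $\mathcal C=\{\nu\}$, with $\nu$ arbitrary.*

(a) *If $\sum_j2^j/L_{2^j}<\infty$ almost surely, some estimator has almost surely bounded error.*

(b) *If the rate $r_n/n$ is attainable, then $m/L_m=O_p(r_m)$. In particular, the rate $1/n$ requires $m/L_m=O_p(1)$.*

(c) *If a consistent estimator exists, then $\mathbb P(L_m>m^{1-\epsilon})\to1$ for every $\epsilon>0$.*

COROLLARY 2. *Suppose that $\log L_m/\log m$ converges almost surely to a constant $\kappa\in[0,\infty]$. If $\kappa>1$, the rate $1/n$ is attainable. If $\kappa<1$, no estimator is consistent.*

Part (a) asks that the terms $m/L_m$ be summable along powers of two, and part (b) that they be bounded in probability. The next two examples show that this gap cannot be closed in general.

EXAMPLE 1. Let $1>\alpha_1\ge\alpha_2\ge\cdots\ge0$ with $\alpha_i=O(1/i)$, and put $\varrho_m=\prod_{i\le m}(1-\alpha_i)$. Let the $Y_i$ be independent, uniform on $[0,1]$ for $i\le0$ and uniform on $[\alpha_i,1]$ for $i\ge1$. We prove in Section 4.4 that

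$$\text{the rate }1/n\text{ is attainable}\iff\sum_m\varrho_m<\infty\iff\sum_j2^j/L_{2^j}<\infty\ \text{ a.s.},$$

and that a consistent estimator exists if $m\varrho_m\to0$. For $\varrho_m\asymp1/(m\log m)$, therefore, the change-point can be estimated consistently but there is no optimal rate. In particular, strong consistency in Theorem 2(b) cannot be replaced by consistency. The example is a discrete form of the random covering problem in [7].

EXAMPLE 2. Let $Y_i=[(i+1)\varphi]-[i\varphi]$, where $\varphi=(\sqrt5-1)/2$. The words of length $n$ in this sequence correspond bijectively to the half-open arcs of the circle cut by $0,-\varphi,\ldots,-n\varphi$, and every word of length $2m$ recurs with gaps $O(m)$ [17]. By the first fact, the samples for $\tau=1,\ldots,n$ are distinct, so $\tau$ is recovered exactly. By the second, $L_m=O(m)$. Hence the bound in (b) is attained.

The threshold also occurs in a standard time series model. Let $0<|d|<1/2$ and $\sum_ja_jz^j=(1-z)^{-d}$. Let all the variables $\varepsilon_i,\varepsilon'_i$, $i\in\mathbb Z$, be independent with a common law of mean zero and variance one. Put

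$$Y_i=\sum_{j\ge0}a_j\varepsilon_{i-j}\quad(i\le0),\qquad Y_i=\sum_{j\ge0}a_j\varepsilon'_{i-j}\quad(i\ge1).\tag{2.4}$$

This is the model of Example 5 in [2] with a change of size zero. The two segments have the same law, and only the loss of memory marks the junction. In the Gaussian long-memory case, the past and the future are known to share infinite information [13]. The question is whether there is enough to locate the junction.

Let $J=\int(q')^2/q\in[1,\infty]$ be the Fisher information of the innovations, with $J=\infty$ if they have no absolutely continuous density $q$. Define $\kappa(d,\infty)=\infty$ and

$$\kappa(d,J)=\frac{Jd\tan\pi d}{\pi}-\frac{d^2}2-\frac1{2\pi^2}\operatorname{arcsinh}^2\bigl(\sqrt{J-1}\,\sin\pi d\bigr).\tag{2.5}$$

ASSUMPTION 1. We have $J<\infty$. The divergence $D(x)=\int q(y)\log[q(y)/q(y+x)]\,dy$ satisfies $D(x)\le Cx^2$ for all $x$, and $D(x)/x^2\to J/2$ as $x\to0$.

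This holds for the Gaussian, Student and Laplace laws.

THEOREM 4. *Consider the model* (2.4), *with $d$ and the innovation law known.*

(a) *If $\kappa(d,J)>1$, the rate $1/n$ is attainable. If $J=\infty$, this is so for every $d\ne0$.*

(b) *If $\kappa(d,J)<1$ and Assumption 1 holds, no estimator is consistent.*

REMARK 2. We do not settle the case $\kappa(d,J)=1$, and the estimator in (a) is not adaptive.

Before the proofs, we explain informally why Theorems 1–3 need no assumptions. A window around the change is a smaller copy of the original problem, so an estimator can be reapplied to it. The obstacle is that the window is chosen from the data, and so may be one on which the estimator fails. The median in (2.2) succeeds as soon as most windows around the true change are good, and this event does not involve the earlier steps. The same majority gives the lower bounds. Two distant points in an interval of length $m/2$ cannot both win the vote. Windows that look like the change are therefore rare along every sequence, and this forces $L_m$ to be large.

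**3. Numerical values.** By (4.7) below, $\kappa(d,J)$ increases with $|d|$ and with $J$. The table gives the solution $d^*$ of $\kappa(d^*,J)=1$, computed from (2.5). The junction can be located with bounded error when $|d|>d^*$.

| Innovations | $J$ | $d^*$ |
|---|---|---|
| Gaussian | 1 | 0.458 |
| Student, 5 degrees of freedom | 1.25 | 0.449 |
| Laplace | 2 | 0.425 |
| Any law with $J=10$ | 10 | 0.288 |
| Uniform, exponential or discrete | $\infty$ | 0 |

For a given $d$, all these sequences have the same covariances. Thus correlations alone do not determine whether a change-point can be estimated.

**4. Proofs.** The constant $C$ may change from line to line, but does not depend on $n$, $m$, $\tau$ or the summation indices. For a given estimator, let $G_m(r)$ be the event that fewer than $m/5$ of the integers $a\in\{0,\ldots,m-1\}$ satisfy $|\tilde\tau_m(Y^{m,a})-a|>r$. It depends only on $(Y_{1-m},\ldots,Y_m)$. By Markov's inequality,

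$$\mathbb P(G_m(r)^c)\le5p_m(r).\tag{4.1}$$

The quantity $p_m(r)$ is the integral over $\theta$ of the worst-case error probability. Fatou's lemma and dominated convergence therefore give

$$p_m(\epsilon m)\to0\ \text{ for all }\epsilon>0,\qquad \lim_{A\to\infty}\limsup_{m\to\infty}p_m(Ar_m)=0,\tag{4.2}$$

for a consistent estimator and for an estimator with rate $r_n/n$, respectively.

We need three lemmas. The first describes the refinement step.

LEMMA 1. (a) *Let $10\le m\le\min(\tau,n-\tau)$. On $G_m(r)$, we have $|T_m(k)-\tau|\le r$ for every $k$ with $|k-\tau|\le m/8$.*

(b) *Let $m_{i+1}\le m_i/2$ for $1\le i\le s$, with $m_s\ge10$ and $m_1\le\min(\tau,n-\tau)$. Suppose that $|k_0-\tau|\le m_1/8$, and put $k_i=T_{m_i}(k_{i-1})$. If $M\ge m_{s+1}$ and $G_{m_i}(m_{i+1}/8)$ holds whenever $m_i>M$, then $|k_s-\tau|\le2M$.*

PROOF. The window with index $b$ in (2.2) is $Y^{m,a}$ with $a=\tau-k+b\in[m/8,7m/8]$. It lies inside the sample, and its vote is $\tau+\tilde\tau_m(Y^{m,a})-a$. There are at least $m/2-1\ge2m/5$ votes, and fewer than $m/5$ of them are farther than $r$ from $\tau$. This proves (a).

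For (b), let $i$ be the first index with $m_i\le M$. By (a) and induction, $|k_{i-1}-\tau|\le m_i/8$. Since $|T_m(k)-k|\le3m/4$ always holds, the remaining steps move the estimate by at most $3M/2$. □

The second lemma shows that winners of the vote are separated.

LEMMA 2. *Let $y\in E^{\mathbb Z}$. If $\sigma^ky$ and $\sigma^{k'}y$ belong to $G_m(r)$ and $|k-k'|\le m/2$, then $|k-k'|\le2r$.*

PROOF. Among the windows of length $m$ that start in $(k-m+1,k+1]$, more than $4m/5$ vote within $r$ of $k$. The same holds for $k'$. At most $3m/2<8m/5$ windows are involved in total, so one of them votes within $r$ of both points. □

The third lemma turns separation into a lower bound on $L_m$.

LEMMA 3. *Let $A$ depend on $(y_{1-m},\ldots,y_m)$, and let $m'\le m$. Suppose that, for every $y$, at most $N$ of any $m'$ consecutive integers $k$ satisfy $\sigma^ky\in A$. Then*

$$\mathbb P(L_m\le x)\le\mathbb P(A^c)+2xN/m'.$$

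PROOF. Split $\{k\ge m\}$ into blocks of length $m'$. Since the weights decrease,

$$\sum_{k\ge m}w_{m,k}\mathbb 1_A(\sigma^ky)\le N\Bigl(w_{m,m}+\frac1{m'}\sum_{k\ge m}w_{m,k}\Bigr)\le\frac N{m'}.$$

The same holds for $k\le-m$. Taking expectations gives $\mu_m(A)\le2N/m'$. Finally, $\mathbb P(A,\,L_m\le x)\le x\mu_m(A)$. □

4.1. *Proof of Theorem* 1. Let $\tilde\tau_n$ attain the rate $r_n/n$. It is consistent, so by (4.2) there is a sequence $\epsilon_m\downarrow0$ with $p_m(\epsilon_mm)\to0$. Along the given sample sizes, put

$$A_n=\min\bigl(\epsilon_{[r_n]}^{-1/2},(n/r_n)^{1/2}\bigr),\qquad m_n=\lceil A_nr_n\rceil.$$

Then $A_n\to\infty$, $m_n=o(n)$ and $\epsilon_{m_n}m_n=o(r_n)$. With probability tending to one, uniformly over $\mathcal C$, we have $|\tilde\tau_n-\tau|\le m_n/8$ and $G_{m_n}(\epsilon_{m_n}m_n)$ holds. By Lemma 1(a), $T_{m_n}(\tilde\tau_n)$ then has error at most $\epsilon_{m_n}m_n$. This proves (a).

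For (b), choose $a<a'<1$, so that $p_m([m^{a'}])\to0$. Put $m_0=n$ and $m_{i+1}=8[m_i^{a'}]$. Fix $s$ and apply Lemma 1(b) with $k_0=\tilde\tau_n$ and $M=m_{s+1}$. Its hypotheses hold with probability tending to one. The error is thus $O_p(n^{(a')^{s+1}})$, and $s$ is arbitrary. □

4.2. *Proofs of Theorem* 2 *and Corollary* 1. Suppose that $|\tilde\tau_n-\tau|\le\Delta/33$. If no step is made, this error is at most $1$. Otherwise the first window length satisfies $8\Delta/33<m_1\le\Delta$. By Lemma 1(b), $|\hat\tau_n-\tau|\le2M$ provided that $G_m(m/16)$ holds for all powers of two in $(M,n]$. Together with (4.1), this gives (2.3).

Now let $\tilde\tau_n$ be strongly consistent. By Fubini's theorem, almost surely, $\tilde\tau_m(Y^{m,[mt]})/m\to t$ for almost every $t\in(0,1)$. By dominated convergence, the proportion of bad values of $a$ in the definition of $G_m(m/16)$ equals

$$\int_0^1\mathbb 1\{|\tilde\tau_m(Y^{m,[mt]})-[mt]|>m/16\}\,dt\longrightarrow0\qquad\text{almost surely}.$$

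Hence $G_m(m/16)$ holds for all $m$ beyond some finite $M(Y)\ge16$. For each $\theta$, we also have $|\tilde\tau_n-\tau|\le\Delta/33$ for all large $n$, almost surely. This proves (b).

For Corollary 1, put $g_{j,i}=f_j(X_{i+1},\ldots,X_{i+s_j})$ if $i+s_j\le n$, and $g_{j,i}=0$ otherwise. Let $\tilde\tau_n$ maximize

$$\sum_j2^{-j}\Bigl|\frac1n\sum_{0\le i<k}g_{j,i}-\frac k{n^2}\sum_{0\le i<n}g_{j,i}\Bigr|.$$

By hypothesis, this converges almost surely, uniformly in $t=k/n$, to a positive multiple of $\min(t,\theta)-t\theta$. The limit has its unique maximum at $\theta$. So $\tilde\tau_n$ is strongly consistent and Theorem 2 applies. □

4.3. *Proof of Theorem* 3. (a) Put $\Sigma_j=\sum_{i\le j}2^i/L_{2^i}$, a function of the window of radius $2^j$. For an integer $K$, let $A_j^K=\{\Sigma_j\le K\}$. On this set $L_{2^j}>0$, so

$$\sum_j2^j\mu_{2^j}(A_j^K)=\mathbb E\sum_j\frac{2^j}{L_{2^j}}\mathbb 1\{\Sigma_j\le K\}\le K.$$

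A diagonal argument gives numbers $1\le\Lambda_j\uparrow\infty$ such that $\sum_j\Lambda_j^22^j\mu_{2^j}(A_j^K)<\infty$ for every $K$. For $2^j\le|k|\le\Lambda_j2^j$ we have $w_{2^j,k}\ge(4\Lambda_j^22^j)^{-1}$. Therefore

$$\mathbb P\bigl(\sigma^kY\in A_j^K\text{ for some }2^j\le|k|\le\Lambda_j2^j\bigr)\le4\Lambda_j^22^j\mu_{2^j}(A_j^K).$$

Apply the Borel–Cantelli lemma for each $K$, and then take $K\ge\Sigma_\infty(Y)$. Almost surely, for all large $j$,

$$\Sigma_j(\sigma^kY)>\Sigma_j(Y)\qquad\text{whenever }2^j\le|k|\le\Lambda_j2^j.\tag{4.3}$$

Given $n$, let $j$ be the least integer with $\Lambda_j2^j\ge n$. Then $j\to\infty$ and $2^j=o(n)$. Let $\tilde\tau_n$ minimize $\Sigma_j(\sigma^kX)$ over $2^j\le k\le n-2^j$. By (4.3), $|\tilde\tau_n-\tau|<2^j$ for all large $n$. Thus $\tilde\tau_n$ is strongly consistent, and Theorem 2 completes the proof.

(b) By Lemma 2, the event $G_m(Ar_m)$ satisfies the hypothesis of Lemma 3 with $m'=[m/2]+1$ and $N=2Ar_m+1$. Hence

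$$\mathbb P(L_m\le\eta m/r_m)\le5p_m(Ar_m)+4\eta(2A+1).$$

By (4.2), the right side can be made arbitrarily small for large $m$ by choosing first $A$ and then $\eta$.

(c) Fix $0<\eta<1/3$ and an integer $R$ with $R^\eta\ge12$. Define $I$ by $R^I\le m<R^{I+1}$, and put $G^i=G_{R^i}(R^{i-1})$. Let $A$ be the event that at least $(1-\eta)I$ of the events $G^1,\ldots,G^I$ hold. By (4.1) and (4.2), $\mathbb P(G^i)\to1$. Markov's inequality then gives $\mathbb P(A)\to1$.

We count the integers $k$, in an interval of $R^I$ integers, for which $\sigma^ky\in A$. Fix the set of indices $i$ for which $\sigma^ky\in G^i$; there are at most $2^I$ choices. An interval of $R^i$ integers is covered by $R$ intervals of $R^{i-1}$ integers. Applying Lemma 2 to each of its halves shows that the points with $\sigma^ky\in G^i$ are covered by six such intervals. Descending from $i=I$ to $i=1$, we find that the count is at most $2^I6^IR^{\eta I}\le R^{2\eta I}$. Lemma 3 now gives

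$$\mathbb P(L_m\le m^{1-3\eta})\le\mathbb P(A^c)+2Rm^{-\eta}\to0.$$

This proves (c). Corollary 2 follows from (a) and (c). □

4.4. *Proof for Example* 1. The measure $\mu_m$ is at least half of Lebesgue measure, so $1/L_m\ge\varrho_m/2$ almost surely. Also,

$$\mathbb E(1/L_m)\le\mu_m(y_i\ge\alpha_i\text{ for }1\le i\le m)\le\varrho_m\prod_{i=m+1}^{2m}(1-\alpha_i)^{-1}\le C\varrho_m.$$

Cauchy condensation gives the second equivalence. By Theorem 3(a), $\sum\varrho_m<\infty$ implies the rate $1/n$.

Call $k$ compatible if $X_{k+i}\ge\alpha_i$ for $1\le i\le n-k$. The likelihood of $k$ is $1/\varrho_{n-k}$ if $k$ is compatible, and zero otherwise. Since $(\alpha_i)$ is nonincreasing, $\tau-m$ is compatible exactly on the event $B_m=\{Y_{i-m}\ge\alpha_i,\ 1\le i\le m\}$. For the same reason, if $m_1<\cdots<m_s$,

$$\mathbb P(B_{m_1}\cap\cdots\cap B_{m_s})=\varrho_{m_1}\varrho_{m_2-m_1}\cdots\varrho_{m_s-m_{s-1}}.$$

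The least compatible $k$ has error greater than $\epsilon n$ with probability at most $\sum_{\epsilon n<m\le n}\varrho_m$. It is therefore consistent if $m\varrho_m\to0$.

Suppose finally that $\sum\varrho_m=\infty$. The indices $m$ for which $B_m$ occurs form a renewal process with renewal sequence $(\varrho_m)$, so there are infinitely many of them almost surely. Every compatible $k<\tau$ has likelihood at least that of $\tau$. Under the uniform prior, the posterior probability $\Pi_n$ of the true $\tau$ thus tends to zero in probability. For any estimator,

$$1-p_n(A)\le(2A+1)\eta+\mathbb P(\Pi_n>\eta)\qquad\text{for all }\eta>0.$$

Hence $p_n(A)\to1$ for every $A$, and (4.2) excludes the rate $1/n$. □

4.5. *Proof of Theorem* 4. We first compute the effect of the unobserved past and identify a Gaussian limit model. We then prove (b) and (a).

*Residuals.* Write $\sum_s\pi_sz^s=(1-z)^d$ and $Z_i=\sum_ja_j\varepsilon_{i-j}$. For $t\ge1$,

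$$\sum_{s=0}^{t-1}\pi_sZ_{t-s}=\varepsilon_t+\xi_t,\qquad \xi_t=\sum_{j\ge0}c_{t,j}\varepsilon_{-j},\tag{4.4}$$

where

$$c_{t,j}=\sum_{s=0}^{t-1}\pi_sa_{t+j-s}=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(t-d)\Gamma(j+1+d)}{\Gamma(t)\Gamma(j+1)(t+j)}.$$

Indeed, both expressions equal $a_{j+1}$ when $t=1$, and both satisfy $c_{t+1,j-1}-c_{t,j}=\pi_ta_j$. Define $\xi'_t$ from $\varepsilon'$ in the same way, and put $u_t=\varepsilon'_t+\xi'_t$ and $\delta_t=\xi'_t-\xi_t$.

By Stirling's formula, as $t,j\to\infty$,

$$c_{t,j}\sim c(t,j),\qquad c(t,s)=\frac{\sin\pi d}\pi\,\frac{(s/t)^d}{t+s}.$$

With $\beta=\frac12-|d|$, we also have

$$|c_{t,j-1}|\le C(tj)^{-1/2}\min(j/t,t/j)^\beta,\qquad t,j\ge1.\tag{4.5}$$

Thus $\mathbb E\xi_t^2\le C/t$. Since $c_{t+1,j}/c_{t,j}=1+O(1/t)$ uniformly in $j$, we get $\mathbb E|\xi_{t+1}-\xi_t|\le Ct^{-3/2}$. Summing the increments gives

$$\mathbb E\sup_{t\ge T}|\xi_t|\le CT^{-1/2}.\tag{4.6}$$

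Call $\psi$ a *score* if $\psi$, $\psi'$ and $\psi''$ are bounded and continuous, $\mathbb E\psi(\varepsilon_0)=0$, $\mathbb E\psi(\varepsilon_0)^2=1$ and $\mathbb E\psi'(\varepsilon_0)=\sqrt\lambda$ for some $\lambda>0$. Then $\mathbb E\psi(\varepsilon_0+x)=\sqrt\lambda\,x+O(x^2)$.

By [9, Theorem 4.2], $J$ is the supremum of $(\mathbb E\psi')^2/\mathbb E\psi^2$ over compactly supported $C^1$ functions. After smoothing, centering and normalizing, it follows that for every $\lambda_0<J$ there is a score with $\lambda>\lambda_0$.

*The limit model.* Let $W$, $W'$ and $B$ be independent Brownian motions on $(0,\infty)$, and put

$$\Xi(t)=\int c(t,s)\,dW(s),\qquad\Xi'(t)=\int c(t,s)\,dW'(s),\qquad dV=\sqrt\lambda\,\Xi'\,dt+dB.$$

In the time $r=\log t$, observing $V$ amounts to observing $\sqrt\lambda\,U$ in unit white noise, where $U(r)=e^{r/2}\Xi'(e^r)$. The process $U$ is a stationary moving average of white noise. Its kernel and spectral density are

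$$K(x)=\frac{\sin\pi d}\pi\,\frac{e^{(d+1/2)x}}{1+e^x},\qquad f(\omega)=|\widehat K(\omega)|^2=\frac{\sin^2\pi d}{\cosh^2\pi\omega-\sin^2\pi d}.$$

Its variance is $v=d\tan(\pi d)/\pi$. We use two classical results.

- The Yovits–Jackson formula [20, 16] states that the mean square error in estimating $U(r)$ from all observations before $r$ is $\mathcal E(\lambda)=(2\pi\lambda)^{-1}\int\log(1+\lambda f)\,d\omega$.
- Duncan's theorem [6] concerns a signal of finite energy, multiplied by $\sqrt\lambda$ and observed in independent unit white noise on an interval. The mutual information between signal and observations equals $\lambda/2$ times the integrated mean square error of the causal filter.

Define

$$\kappa(\lambda)=\lambda v-\frac\lambda2\mathcal E(\lambda)=\frac1{2\pi}\int\Bigl[\lambda f-\frac12\log(1+\lambda f)\Bigr]d\omega.\tag{4.7}$$

This is continuous and increases to infinity with $\lambda$. For real $\gamma$, and also for $\gamma=i\pi d$, differentiation in $\gamma$ shows that

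$$\int\log\Bigl(1+\frac{\sinh^2\gamma}{\cosh^2\pi\omega}\Bigr)d\omega=\frac{2\gamma^2}\pi.$$

Since $1+\lambda f=(\cosh^2\pi\omega+(\lambda-1)\sin^2\pi d)/(\cosh^2\pi\omega-\sin^2\pi d)$, it follows that $\kappa(J)$ equals (2.5).

LEMMA 4. *Let $\psi$ be a score and put $z_t=\psi(\varepsilon'_t)+\sqrt\lambda\,\xi'_t$. Let $\phi$ be a step function with compact support in $(0,\infty)$. Then*

$$\mathbb E\Bigl|\sum_t\phi(t/N)(\psi(u_t)-z_t)\Bigr|\le C.$$

*Moreover, as $N\to\infty$,*

$$\Bigl(N^{-1/2}\sum_t\phi(t/N)z_t,\ N^{-1/2}\sum_j\phi(j/N)\varepsilon'_{-j},\ \sqrt N\xi_N,\ \sqrt N\xi'_N\Bigr)$$

*converges in law, with its second moments, to $(\int\phi\,dV,\int\phi\,dW',\Xi(1),\Xi'(1))$. The convergence is joint for finitely many $\phi$.*

PROOF. Given $\xi'$, the variables $\psi(u_t)-z_t$ are independent. Their means and variances are $O((\xi'_t)^2)$, and $\sum_{t\asymp N}\mathbb E(\xi'_t)^2\le C$. This gives the first claim.

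The components of the vector are linear forms in the independent variables $\varepsilon_{-j}$, $\varepsilon'_{-j}$ and $\psi(\varepsilon'_t)$, which have only two distinct laws. Their coefficients tend to zero uniformly. By (4.5) and dominated convergence, their covariances converge to those of the limit. Lindeberg's theorem applies. □

*Proof of* (b). Here $\mu_m$ is the law of $(Z_{1-m},\ldots,Z_m)$. Both this window and the window of $Y$ are obtained, by the same map, from $(\varepsilon_i)_{i\le0}$ and the $m$ residuals on the left of (4.4).

Under $\mu_m$, these residuals have conditional density $\prod_tq(x_t-\xi_t)$. Under the change, they equal $u=(u_1,\ldots,u_m)$, which is independent of $\varepsilon$ and has a density $p$. By the data processing inequality,

$$\mathbb E\log L_m\le\mathbb E\log\frac{p(u)}{\prod_tq(u_t-\xi_t)}=\sum_{t\le m}\mathbb ED(\delta_t)-\mathcal I\bigl((\varepsilon'_i)_{i\le0};u\bigr),\tag{4.8}$$

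where $\mathcal I$ denotes mutual information. By Lemma 4, $t\delta_t^2$ is uniformly integrable and its mean tends to $2v$. By Assumption 1, the sum in (4.8) is therefore $(Jv+o(1))\log m$.

To bound the last term, fix a score and an integer $R\ge2$, and let $P_i=(R^i,R^{i+1}]$. The blocks $(\varepsilon'_{-j})_{j\in P_i}$ are independent. Hence

$$\mathcal I\bigl((\varepsilon'_i)_{i\le0};u\bigr)\ge\sum_{i\ge0:\,R^{i+1}\le m}\mathcal I_i,\qquad\mathcal I_i=\mathcal I\bigl((\varepsilon'_{-j})_{j\in P_i};(u_t)_{t\in P_i}\bigr).$$

Apply Lemma 4 with $N=R^i$ and finitely many step functions supported in $(1,R]$. Mutual information decreases under mappings and is lower semicontinuous under weak convergence. Taking the supremum over the step functions gives

$$\liminf_i\mathcal I_i\ge\mathcal I(W'_R;V_R)=\mathcal I(W';V_R)-\mathcal I(W';V_R\mid W'_R),$$

where the subscript $R$ denotes the increments on $(1,R]$.

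By Duncan's theorem, the first term on the right is at least $\frac\lambda2\mathcal E(\lambda)\log R$. The second is at most $\lambda/2$ times the energy, on $(0,\log R]$, of the part of $U$ driven by noise outside that interval. This energy is at most $\int|x|K(x)^2dx<\infty$.

Letting $R\to\infty$ and then varying the score, we see that the information in (4.8) is at least $(\frac J2\mathcal E(J)-o(1))\log m$. Since $\mathbb E(\log L_m)^-\le\mathbb E(1/L_m)\le1$, we obtain

$$\mathbb E(\log L_m)^+\le(\kappa(J)+o(1))\log m.$$

For $\kappa(J)<\kappa'<1$, Markov's inequality gives $\limsup\mathbb P(L_m>m^{\kappa'})\le\kappa(J)/\kappa'<1$. By Theorem 3(c), no estimator is consistent.

*Proof of* (a). Choose a score with $\kappa(\lambda)>1$. Let $\chi_H$ denote clipping to $[-H,H]$. With $h=\chi_H(\sqrt\lambda(x-y))$, define

$$F(x,y,y')=\sqrt\lambda\,h\,(y'-y)-\tfrac12h^2,$$

$$\tilde F(x,y,y')=\sqrt\lambda\,h\,\chi_{H'}(y'-y)-\sqrt\lambda\,H(|y'-y|-H')^+-\tfrac12h^2.$$

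Then $\tilde F\le F$, and $\tilde F$ is Lipschitz.

Let $\hat\Xi$ be the conditional mean of $\Xi'(1)$ given the increments of $V$ on $(0,1)$. It is independent of $\Xi$, and $\mathbb E\hat\Xi^2=v-\mathcal E(\lambda)$. Without clipping, therefore,

$$\mathbb EF(\hat\Xi,\Xi(1),\Xi'(1))=\tfrac\lambda2(\mathbb E\hat\Xi^2+v)=\kappa(\lambda).$$

The variable $\hat\Xi$ is an $L^2$ limit of integrals $\int\phi\,dV$, with $\phi$ a step function of compact support in $(0,1)$. We can thus choose such a $\phi$, then $H$, and then $H'$, so that

$$\kappa_1=\mathbb E\tilde F\Bigl(\int\phi\,dV,\Xi(1),\Xi'(1)\Bigr)>1.$$

Fix $\eta>0$ with $\kappa_1(1-2\eta)>1+\eta$, and put $n'=[n^{1-\eta}]$ and $l=[n^{1-2\eta}]$.

For $0\le k<i\le n$, let $e_{k,i}=\sum_{s=0}^{i-k-1}\pi_sX_{i-s}$ be the residual restarted at $k$. Define

$$A_{k,t}=t^{-1/2}\sum_s\phi(s/t)\psi(e_{k,k+s}),\qquad B_{k,t}=\sqrt t\,(e_{k,k+t}-e_{0,k+t}),$$

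$$h_{k,t}=t^{-1/2}\chi_H\bigl(\sqrt\lambda(A_{k,t}-B_{k,t})\bigr),\qquad S_k=\sum_{t=1}^l\bigl[h_{k,t}\psi(e_{0,k+t})-\tfrac12h_{k,t}^2\bigr].$$

Since $B_{k,t}$ involves only $X_1,\ldots,X_k$, the weight $h_{k,t}$ involves only $X_1,\ldots,X_{k+t-1}$. Let $\tilde\tau_n$ maximize $S_k$ over $n'\le k\le n-n'$. We claim that, uniformly in $n'\le\tau\le n-n'$,

$$\mathbb P(|\tilde\tau_n-\tau|>n')\le C(\log n)^{-1/2}.\tag{4.9}$$

Put $\varepsilon_i^*=\varepsilon_{i-\tau}$ for $i\le\tau$ and $\varepsilon^*_i=\varepsilon'_{i-\tau}$ for $i>\tau$. By (4.4),

$$e_{0,i}=\varepsilon_i^*+\zeta_i+\delta_{i-\tau}\mathbb 1_{i>\tau},\qquad\zeta_i=\sum_jc_{i,j}\varepsilon_{-\tau-j},$$

and $(\zeta_i)$ has the law of $(\xi_i)$. We use the filtration generated by $(\varepsilon^*_j)_{j\le i}$ and $(\varepsilon'_j)_{j\le0}$.

First let $|k-\tau|>n'$. Let $S_k^*$ be $S_k$ with $\psi(e_{0,k+t})$ replaced by $\psi(\varepsilon^*_{k+t})$. Then

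$$S_k\le S_k^*+C\sqrt l\,\sup_{i\ge n'}(|\zeta_i|+|\delta_i|).$$

The last term does not depend on $k$. By (4.6), it exceeds $1$ with probability at most $Cn^{-\eta/2}$.

For $|h|\le H$ we have $\mathbb Ee^{h\psi(\varepsilon_0)-h^2/2}\le e^{C|h|^3}$. The weights are predictable and $\sum_t|h_{k,t}|^3\le C$, so $\mathbb Ee^{S_k^*}\le C$. A union bound gives

$$\mathbb P\Bigl(\max_{|k-\tau|>n'}S_k>(1+\eta)\log n+1\Bigr)\le Cn^{-\eta/2}.\tag{4.10}$$

Now let $k=\tau$. Then

$$e_{\tau,\tau+t}=u_t,\qquad B_{\tau,t}=\sqrt t\,(\xi_t-\zeta_{\tau+t}),\qquad e_{0,\tau+t}=\varepsilon'_t+x_t,$$

where $x_t=\xi'_t-B_{\tau,t}/\sqrt t$ is predictable and $\mathbb Ex_t^2\le C/t$. Replace $\psi(\varepsilon'_t+x_t)$ in $S_\tau$ by its conditional mean $\sqrt\lambda\,x_t+O(x_t^2)$. The difference is a martingale with variance at most $C\log n$, and the terms $h_{\tau,t}O(x_t^2)$ contribute $O(1)$ in $L^1$. What remains is

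$$\sum_{t\le l}t^{-1}F(A_{\tau,t},B_{\tau,t},\sqrt t\,\xi'_t).$$

Bound $F$ below by $\tilde F$. Then replace $A_{\tau,t}$ by $A_t^0=t^{-1/2}\sum_s\phi(s/t)z_s$, and $B_{\tau,t}$ by $\sqrt t\,\xi_t$. By Lemma 4, these replacements cost at most $C\sum_{t\le l}t^{-1}(t^{-1/2}+\sqrt{t/n'})\le C$ in $L^1$. Hence

$$S_\tau\ge Q_l-R_n,\qquad Q_l=\sum_{t\le l}t^{-1}\tilde F(A_t^0,\sqrt t\,\xi_t,\sqrt t\,\xi'_t),\qquad\mathbb E|R_n|\le C\sqrt{\log n}.$$

By Lemma 4, $\mathbb EQ_l=(\kappa_1+o(1))\log l$. The three arguments of $\tilde F$ are linear in the independent variables $\varepsilon_{1-j}$, $\varepsilon'_{1-j}$ and $\psi(\varepsilon'_j)$, $j\ge1$. By (4.5), their coefficients are at most $Cj^{-1/2}\min(j/t,t/j)^\beta$. So $Q_l$ is Lipschitz in each of these variables, with constant $Cj^{-1/2}\min(1,(l/j)^\beta)$. The Efron–Stein inequality gives $\operatorname{Var}Q_l\le C\log n$.

By the choice of $\eta$ and the inequalities of Chebyshev and Markov,

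$$\mathbb P(S_\tau\le(1+\eta)\log n+1)\le C(\log n)^{-1/2}.$$

Together with (4.10), this proves (4.9). In particular, $p_m([m^{1-\eta}])\le C(\log m)^{-1/2}$.

Finally, put $m_0=n$ and $m_{i+1}=8[m_i^{1-\eta}]$. Choose a constant $m_*\ge10$ so large that $m_i\ge m_*$ implies $m_{i+1}\le m_i^{1-\eta/2}\le m_i/2$. Starting from $\tilde\tau_n$, apply $T_{m_1},T_{m_2},\ldots$ as long as $m_i\ge m_*$. By Lemma 1(b), (4.1) and (4.9), for $M\ge m_*$ and large $n$, the error exceeds $2M$ with probability at most

$$C\sum_{i\ge0:\,m_i>M}(\log m_i)^{-1/2}\le C(\log M)^{-1/2},$$

because $\log m_i$ decreases geometrically. Letting $M\to\infty$ gives the rate $1/n$. □
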